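\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}

\title{Greedy embedding of spanning trees in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Kwan and Sudakov proved that a graph of linear minimum degree, together with linearly many random edges, typically contains any given spanning tree of bounded degree. We give a short proof from first principles, which also yields the known strengthening that all such trees appear at once. The shortest earlier proofs quote a theorem on almost-spanning trees in random or expanding graphs, and then insert the last few vertices by switching. We show that no such theorem is needed. One can embed greedily and switch whenever the embedding gets stuck, because the places where it gets stuck send no random edges to the unused vertices and must therefore be few.
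\end{abstract}

\section{Introduction}

High minimum degree and randomness are each enough to force spanning trees of bounded degree. In the tradition of Dirac's theorem, Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS95} showed that, for large $n$, minimum degree $(1/2+\gamma)n$ guarantees every $n$-vertex tree of maximum degree at most $\Delta$. Montgomery \cite{Mon19} showed that these trees also appear in the binomial random graph $\GG(n,p)$ once $p$ is a large enough multiple of $(\log n)/n$. This holds \emph{asymptotically almost surely} (\emph{a.a.s.}), meaning with probability tending to $1$ as $n\to\infty$.

Bohman, Frieze and Martin \cite{BFM03} discovered that both hypotheses can be weakened if they are used together: a graph with minimum degree $\alpha n$, for any fixed $\alpha>0$, a.a.s.\ becomes Hamiltonian when $O(n)$ random edges are added. Krivelevich, Kwan and Sudakov \cite{KKS17} proved the corresponding result for any one spanning tree of bounded degree. B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person \cite{BHKMPP19} later obtained all such trees simultaneously. We give a simpler proof of the theorem of \cite{KKS17}, in this stronger form.

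\begin{thm}\label{thm:main}
For every $\alpha>0$ and $\Delta\in\mathbb N$ there is $c=c(\alpha,\Delta)$ with the following property. Let $G$ be a graph on $[n]=\{1,\dots,n\}$ with minimum degree at least $\alpha n$, and let $R\in\GG(n,c/n)$. Then a.a.s.\ $G\cup R$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{thm}

The proof in \cite{KKS17} treats trees with many leaves and few leaves separately, and uses the regularity and blow-up lemmas. B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP20} replaced these by a \emph{switching} operation, in which an unused vertex takes over the role of a used one and frees it for another purpose. The shortest proofs we know of apply this operation directly; they are due to Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk \cite{HMMMP21} and, for digraphs, to Morawski and Petrova \cite{MP23}. All of these arguments, and that of \cite{BHKMPP19}, leave all but $\varepsilon n$ of the vertices to a separate embedding theorem. This is either the theorem of Alon, Krivelevich and Sudakov \cite{AKS07} on almost-spanning trees in $\GG(n,c/n)$ (sharpened in \cite{BCPS10}), or Haxell's theorem \cite{Hax01} on trees in expanders. Both build on work of Friedman and Pippenger \cite{FP87}, in which an expansion condition is maintained for all small vertex sets so that the embedding can never get stuck.

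Our observation is that, once switching is available, there is no need to avoid getting stuck. We first build a supply of stars into the embedding, each of which can pay for one switch. We then add the other vertices of the tree one at a time, using any available edge of $R$ and switching when there is none. The vertices where we have been stuck have no $R$-neighbours among the vertices that are still unused. Since $R$ has an edge between any two large sets, one of these two sets is small, and so the supply of stars never runs out. This count replaces the almost-spanning embedding theorem. The whole proof uses no tool beyond Markov's inequality and the union bound.

The other ideas come from earlier work. The switch is that of \cite{BMPP20}. Choosing random disjoint stars in $R$ first, and linking them up afterwards, is from \cite{BHKMPP19}, which is the closest argument to ours. Randomising a subgraph of $R$ by relabelling the vertices is \cite[Remark~3]{KKS17}. Our count is in the spirit of the depth-first search argument for long paths of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS12}.

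\section{Proof of Theorem~\ref{thm:main}}

We may assume that $\alpha<1$, that $\Delta\ge2$ and that $n$ is large. Put
\[
q=\Big(\frac{\alpha}{2}\Big)^{\Delta+1},\qquad
k=\Big\lfloor\frac{\alpha n}{4\Delta^{3}}\Big\rfloor,\qquad
m=\Big\lfloor\frac{qk}{4\Delta}\Big\rfloor .
\]
Then $m\sim\varepsilon n$ for $\varepsilon=\alpha q/(16\Delta^4)$, and we take $c=2/\varepsilon^{2}$. We will repeatedly use that
\begin{equation}\label{eq:sizes}
1\le m\le k\qquad\text{and}\qquad(\Delta+2)k\le2\Delta k\le\alpha n/2 .
\end{equation}

\subsection{Two properties of the random edges}

\begin{defn}
By a \emph{star} we mean a copy of $K_{1,\Delta}$. A star \emph{serves} an ordered pair of vertices $(u,v)$ if its center lies in $N_G(u)$ and all its leaves lie in $N_G(v)$.
\end{defn}

\begin{lem}\label{lem:random}
A.a.s.\ $R$ has the following properties.
\begin{enumerate}
\item[\textup{(R1)}] There is an edge between any two disjoint sets of at least $m$ vertices.
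\item[\textup{(R2)}] There are $k$ vertex-disjoint stars such that every pair $(u,v)$ is served by at least $2\Delta m$ of them.
\end{enumerate}
\end{lem}

\begin{proof}
Property (R1) fails with probability at most $4^n(1-c/n)^{m^2}\le4^ne^{-(2+o(1))n}=o(1)$. Relabelling $R$ by an independent, uniformly random permutation $\pi$ of $[n]$ does not change its distribution. So it suffices to fix a graph $H$ satisfying (R1) and show that $\pi(H)$ a.a.s.\ satisfies (R2).

First, $H$ has $k$ disjoint stars. Otherwise, deleting a maximal family of disjoint stars leaves a graph with at least $n/2$ vertices and maximum degree less than $\Delta$. In that graph, any $m$ vertices and their neighbours make up at most $\Delta m\le n/2-m$ vertices, contradicting (R1).

Now fix $k$ disjoint stars in $H$ and a pair $(u,v)$. Reveal the images under $\pi$ of the vertices of these stars one at a time, star by star. At most $\alpha n/2$ images are ever revealed, so whatever has happened before, the next one falls in $N_G(u)$ with probability at least $\alpha/2$, and the same is true for $N_G(v)$. Hence each star serves $(u,v)$ with probability at least $q$, conditionally on the earlier stars. If $Z$ is the number that do so, then $\E\,2^{-Z}\le(1-q/2)^k\le e^{-qk/2}$, and Markov's inequality gives
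\[
\Pr(Z\le qk/2)\le(2/e)^{qk/2}=o(n^{-2}).
\]
Since $qk/2\ge2\Delta m$, a union bound over $(u,v)$ finishes the proof.
\end{proof}

The rest of the argument is deterministic. Fix $R$ satisfying (R1) and (R2), and fix the $k$ stars from (R2); from now on, ``star'' refers to one of these. Let $T$ be any $n$-vertex tree of maximum degree at most $\Delta$. We will grow a subtree $T'\subseteq T$ together with an embedding $\varphi$ of $T'$ into $G\cup R$. A vertex of $[n]$ is \emph{used} if it lies in the image of $\varphi$.

\subsection{Building the stars into the embedding}

Call a star \emph{ready} if its center is $\varphi(s)$ for some $s\in T'$, and all the neighbours of $s$ in $T$ belong to $T'$ and are mapped to leaves of that star.

\begin{lem}\label{lem:ready}
We can choose $T'$ and $\varphi$ so that more than $k-m$ stars are ready.
\end{lem}

\begin{proof}
Start by mapping one vertex of $T$ to a vertex outside the stars. We proceed in rounds, for as long as at least $m$ stars are entirely unused. Each round will make one of them ready, using only vertices of that star and one vertex outside the stars.

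At the start of a round, fewer than $k$ rounds have taken place. So at most $(\Delta+2)k\le2\Delta k$ vertices are used or lie in a star. In particular $|T'|\le2\Delta k$, so at most $(1+\Delta^2)\cdot2\Delta k\le4\Delta^3k<n$ vertices of $T$ are within distance two of $T'$. Therefore $T$ has a path $abps$ with $a\in T'$ and $b,p,s\notin T'$. As $T$ is a tree, no neighbour of $s$ lies in $T'$.

By \eqref{eq:sizes}, $\varphi(a)$ has at least $\alpha n/2\ge m$ unused $G$-neighbours outside the stars. By (R1), one of these neighbours $x$ is joined in $R$ to a leaf $y$ of an entirely unused star. Map $b$ to $x$, map $p$ to $y$, map $s$ to the center of this star, and map the other neighbours of $s$ to distinct other leaves. The star is now ready.
\end{proof}

\subsection{Completing the embedding greedily}

Make a list of the ready stars given by Lemma~\ref{lem:ready}. While $T'\ne T$, perform the following step. Choose a vertex $t\notin T'$ with a neighbour $a\in T'$, called the \emph{parent} in this step, and let $u=\varphi(a)$. We add $t$ to $T'$ in one of two ways.
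\begin{itemize}
\item If $u$ has an unused $R$-neighbour, map $t$ to any such neighbour.
\item Otherwise, say that the step is \emph{stuck at $u$}. Take any unused vertex $v$ and any listed star that serves $(u,v)$, and let $w=\varphi(s)$ be its center. Move $s$ to $v$, map $t$ to $w$, and cross the star off the list.
\end{itemize}
The second case gives a valid embedding. Indeed, the neighbours of $s$ are mapped to leaves of the star, which are adjacent to $v$, and $w$ is adjacent to $u$. The stars remaining on the list are still ready, because they do not contain $w$.

In both cases the set of unused vertices loses exactly one element and gains none. Moreover, a vertex of $T$ is moved only if all its neighbours were already embedded when the list was made, so a parent is never moved. It remains to check that a stuck step can always find a suitable star.

\begin{claim}\label{claim:stuck}
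At any point of the procedure, fewer than $(\Delta+1)m$ steps have been stuck.
\end{claim}

\begin{proof}
Call a step \emph{early} if at least $m$ vertices are unused when it begins. Fewer than $m$ steps are not early, so it suffices to show that at most $\Delta m$ early steps have been stuck.

Let $B$ be the set of vertices at which an early step has been stuck, and let $U$ be the set of unused vertices at the beginning of the most recent early step. The set of unused vertices only shrinks, so $B$ is disjoint from $U$ and there is no edge of $R$ between them. Since $|U|\ge m$, property (R1) gives $|B|<m$. Parents are never moved, so all the steps stuck at a given vertex have the same parent, and there are at most $\Delta$ of them.
\end{proof}

By Lemma~\ref{lem:ready} and Claim~\ref{claim:stuck}, the number of stars missing from the list is always less than $m+(\Delta+1)m\le2\Delta m$. By (R2), every pair $(u,v)$ is therefore always served by some listed star. So the procedure continues until $T'=T$, and $T\subseteq G\cup R$. This proves Theorem~\ref{thm:main}.\qed

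\section{Concluding Remarks}

The proof uses only two facts about $R$: it a.a.s.\ satisfies (R1), and its distribution is invariant under relabelling. It therefore applies unchanged when $R$ is a randomly relabelled copy of any fixed graph satisfying (R1). Han, Hu, Ping, Wang, Wang and Yang \cite{HHPWWY23} showed that, for small enough $\varepsilon$, even the relabelling is unnecessary. Their proof is much longer and uses the regularity lemma. We do not recover their theorem, and it would be interesting to know whether it too has a greedy proof.

Our argument gives $c=128\Delta^8(2/\alpha)^{2\Delta+4}$, which we have not tried to optimise. For a single tree, a better dependence on $\alpha$ is given in \cite{HMMMP21}, and trees of unbounded degree are treated by Joos and Kim \cite{JK20}.

\begin{thebibliography}{99}

\bibitem{AKS07} N.~Alon, M.~Krivelevich and B.~Sudakov, \emph{Embedding nearly-spanning bounded degree trees}, Combinatorica \textbf{27} (2007), 629--644.

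\bibitem{BCPS10} J.~Balogh, B.~Csaba, M.~Pei and W.~Samotij, \emph{Large bounded degree trees in expanding graphs}, Electron. J. Combin. \textbf{17} (2010), R6.

\bibitem{BKS12} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser. B \textbf{102} (2012), 743--755.

\bibitem{BFM03} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{BHKMPP19} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Universality for bounded degree spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{55} (2019), 854--864.

\bibitem{BMPP20} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020), 422--447.

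\bibitem{FP87} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{HMMMP21} M.~Hahn-Klimroth, G.~S.~Maesaka, Y.~Mogge, S.~Mohr and O.~Parczyk, \emph{Random perturbation of sparse graphs}, Electron. J. Combin. \textbf{28} (2021), P2.26.

\bibitem{HHPWWY23} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang, \emph{Spanning trees in graphs without large bipartite holes}, arXiv:2302.03966.

\bibitem{Hax01} P.~E.~Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001), 121--130.

\bibitem{JK20} F.~Joos and J.~Kim, \emph{Spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{56} (2020), 169--219.

\bibitem{KSS95} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. \textbf{4} (1995), 241--255.

\bibitem{KKS17} M.~Krivelevich, M.~Kwan and B.~Sudakov, \emph{Bounded-degree spanning trees in randomly perturbed graphs}, SIAM J. Discrete Math. \textbf{31} (2017), 155--171; arXiv:1507.07960.

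\bibitem{Mon19} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{MP23} P.~Morawski and K.~Petrova, \emph{Randomly perturbed digraphs also have bounded-degree spanning trees}, arXiv:2306.14648.

\end{thebibliography}

\end{document}
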